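# Condensation and Tracy–Widom fluctuations in the critical Hopfield model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hopfield model with $N$ spins and $M=o(N)$ patterns has critical temperature one. Gentz and Löwe described its Gibbs measure at this temperature for $M^{15}\ll N$, and Talagrand found the size of the replica overlap for almost linearly many patterns. This paper studies the direction of the order parameter and the fluctuations of the free energy. For binary or Gaussian patterns, with $M$ at least a power of $N$, the critical dimension is $M\asymp N^{3/4}$. If $M\ll N^{3/4}$, the Gibbs measure condenses on the leading eigenvector of the pattern covariance matrix, and the free energy has Tracy–Widom fluctuations of order $M^{1/3}$ around an explicit value. If $N^{3/4}\ll M\ll N$, there is no such condensation, and the expansion of the free energy in the leading eigenvalue fails for every choice of centering.

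*AMS 2020 Subject Classification:* Primary 82B44. Secondary 60K35, 60B20.

## 1 Introduction

The Hopfield model is a basic mean field model of associative memory. Let $X$ be an $N\times M$ matrix whose columns are the stored patterns. Its entries are independent, and are either all uniform on $\{\pm1\}$ (*binary patterns*) or all standard normal (*Gaussian patterns*). At temperature one, the order parameter, the partition function and the Gibbs measure are

$$
m(\sigma)=\frac{X^\top\sigma}{N},\qquad Z=2^{-N}\sum_{\sigma\in\{\pm1\}^N}e^{N|m(\sigma)|^2/2},\qquad G(\sigma)\propto e^{N|m(\sigma)|^2/2}.
$$

This temperature is critical when $M/N\to0$; see Amit, Gutfreund and Sompolinsky (1987). Let $\lambda_1\ge\dots\ge\lambda_M$ be the eigenvalues of $X^\top X/N$, let $v_1,\dots,v_M$ be its unit eigenvectors, and put $a=\sqrt{M/N}$.

### Motivation 1: direction of the order parameter

Gentz and Löwe (1999a,b) showed that the rescaled order parameter has a non-Gaussian law depending on the patterns, first for fixed $M$ and then for $M^{15}/N\to0$. Talagrand (2001) reached $M\le N/(\log N)^{11}$. He proved that, as $M\to\infty$, two independent samples from $G$ satisfy $|\sigma^1\cdot\sigma^2|/N\approx a$. Löwe (2026) studies propagation of chaos at and above this temperature.

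Talagrand's theorem shows that the system is ordered, and one would like to know in which direction. A model with spherical spins condenses on the leading eigenvector of the interaction. The question is for which $M$ the Ising model does the same.

### Motivation 2: fluctuations of the free energy

For proportional $M$ and $N$, the limit of $N^{-1}\log Z$ was recently identified; see Ali et al. (2026) and Camilli, Contucci and Mingione (2026). Choo and Lee (2026) proved Gaussian fluctuations at high temperature. Tracy–Widom fluctuations in an ordered phase are known for spherical and soft spherical models, where $Z$ depends only on the eigenvalues; see Baik and Lee (2016) and Lee and Lee (2026).

Du and Huang (2026) compared the Ising and spherical Sherrington–Kirkpatrick models at criticality, and Cheng et al. (2026) studied the critical window. Du et al. (2026) compared perceptron models with the spherical Hopfield model up to and including criticality. In the comparisons of Du and Huang and of Du et al., the two normalized partition functions have ratio tending to one. Our model lies on the ordered side of the spin glass temperature $1+a$. As shown below, the corresponding ratio is exponentially small in $M^2/N$ when $N^{3/5}\ll M\ll N^{3/4}$, so a different argument is needed.

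### Contribution of this paper

Assume that $M=o(N)$ and that $M$ is at least a positive power of $N$. Theorem 4.4 states that, in probability over $X$ and $\sigma\sim G$,

$$
\frac{(m(\sigma)\cdot v_1)^2}{a}\longrightarrow
\begin{cases}1,& M/N^{3/4}\to0,\\ 0,& M/N^{3/4}\to\infty .\end{cases}
$$

Theorem 4.5 states that in the first case $2M^{-1/3}(\log Z-F)$ converges to the real Tracy–Widom law $\mathrm{TW}_1$, where

$$
F=F^\circ-\frac N{12}\Big(\frac a{1+a}\Big)^4,\qquad
F^\circ=\frac N2\big\{a+a^2-a^2\log a-(1-a^2)\log(1+a)\big\}. \tag{1.1}
$$

It also shows that the underlying expansion fails in the second case. To my knowledge, neither the threshold nor this limit law was known. Neither side of the threshold loses a logarithmic factor.

The proof writes $Z$ as an integral with one free coordinate and $M-1$ Gaussian coordinates. The non-radial remainder is then compared with a Gaussian quartic field. Several tools are borrowed. The upper bound uses the interpolation of Guerra (2003). The lower bound uses orthogonal increments as in Subag (2021), iterative conditioning as in Bolthausen (2014), and the replica coupling of Guerra and Toninelli (2002). Binary patterns are reached by Lindeberg's method; cf. Chatterjee (2006).

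### Organization of the paper

Section 2 gives the integral representation and the comparison bound. Section 3 treats Gaussian patterns. Section 4 passes to binary patterns and states the main theorems. Appendix A proves the spectral estimates.

## 2 Integral representation and Gaussian comparison

This section separates the part of $Z$ that depends only on the eigenvalues from a remainder that depends on the singular vectors.

### 2.1 Setup and spectral bounds

Throughout, $N^{\epsilon_0}\le M=o(N)$ for a fixed $\epsilon_0>0$. Constants $c,C$ may change from line to line. "W.h.p." means with probability tending to one. Define

$$
\lambda_+=(1+a)^2,\quad \eta=aM^{-2/3},\quad \chi_j=\frac{\lambda_j-\lambda_+}{\eta},\quad \kappa=\frac{M^{2/3}}{\sqrt N},\quad \vartheta=\frac M{\sqrt N}.
$$

The two regimes are $\kappa\to0$ and $\kappa\to\infty$. We often use the identities

$$
Na\eta=M^{1/3},\quad \vartheta=\sqrt{Na^4}=\kappa M^{1/3},\quad \frac{a^3}\eta=\kappa^2M^{1/3},\quad Na^6=\kappa^4M^{1/3},\quad \frac{a^2}{N\eta^2}=\kappa^2. \tag{2.1}
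$$

Let $\Lambda=(\lambda_j)$, and let $U$ be the $N\times M$ matrix with columns $Xv_j/\sqrt{N\lambda_j}$. For Gaussian patterns, with the signs of the $v_j$ chosen at random, $U$ is Haar distributed and independent of $\Lambda$. Put

$$
\tau_j=(\lambda_j^{-1}-\lambda_1^{-1})^{-1},\quad \Sigma=\sum_{j\ge2}\tau_j,\quad S^2=\sum_{j\ge2}\tau_j^2,\quad t_*=N\lambda_1(\lambda_1-1),\quad \bar t=t_*-\Sigma,
$$

$$
\log Z_*=\frac N2(\lambda_1-1-\log\lambda_1)-\frac12\log(2\pi\lambda_1)-\frac12\sum_{j\ge2}\log\Big(1-\frac{\lambda_j}{\lambda_1}\Big).
$$

**Lemma 2.1.** *(a) For both pattern laws, $\chi_1\Rightarrow\mathrm{TW}_1$, the variables $\chi_j$ (for fixed $j$) and $(\chi_1-\chi_2)^{-1}$ are tight, $\lambda_M\to1$ in probability, and*

$$
\log Z_*=F^\circ+\tfrac12M^{1/3}\chi_1+o_P(M^{1/3}). \tag{2.2}
$$

*For every $\varepsilon>0$, w.h.p.,*

$$
S+|\bar t-Na(1+a)^3|\le N^\varepsilon/\eta,\qquad \max_j|v_j|_\infty^2\le N^\varepsilon/M,\qquad \max_{i,j}U_{ij}^2\le N^{\varepsilon-1}.
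$$

*(b) For Gaussian patterns, the following variables are tight:*

$$
\eta S,\qquad \eta\,|\bar t-Na(1+a)^3|,\qquad \max_{2\le l\le M^{1/3}}(l\eta\tau_l)^{-1}.
$$

*Let $\Lambda^+$ be obtained from $\Lambda$ by replacing $\lambda_1$ with $\lambda_1+\eta$. Any property that holds w.h.p. for $(\Lambda,U)$ holds w.h.p. for $(\Lambda^+,U)$.*

The proof is in Appendix A. In particular, $t_*\sim2Na$ and $\bar t\sim\Sigma\sim Na$ in probability. Bounds conditional on $\Lambda$ are understood to hold w.h.p., and $\mathbb E_\Lambda$ denotes expectation given $\Lambda$.

### 2.2 A conditionally Gaussian integral

Let $f=\log\cosh$. The Hubbard–Stratonovich identity reads

$$
Z=\Big(\frac N{2\pi}\Big)^{M/2}\int_{\mathbb R^M}\exp\Big\{-\frac N2|x|^2+\sum_{i\le N}f((Xx)_i)\Big\}\,dx. \tag{2.3}
$$

The normalized integrand defines a probability measure $Q$. It is the law of the Gaussian mixture $m(\sigma)+g/\sqrt N$, where $\sigma\sim G$ and $g$ is standard normal. We use the coordinates

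$$
y_j=\sqrt{N\lambda_j}\;x\cdot v_j,\qquad y_\perp=(y_2,\dots,y_M),\qquad h=Xx=Uy,\qquad r=|y|^2/N,
$$

and write $Z(B)$ for the contribution of $\{y\in B\}$ to (2.3).

The spherical counterpart of $N^{-1}\sum_if(h_i)$ is the concave function

$$
\omega(r)=\max_{0\le s<1}\big\{s\sqrt r+\tfrac12\log(1-s^2)\big\},\qquad \omega'(r)=\frac1{1+\sqrt{1+4r}} .
$$

Define $Z^\circ$ and $Q^\circ$ by putting $N\omega(r)$ in place of $\sum_if(h_i)$ in (2.3). Since $\omega'(t_*/N)=1/(2\lambda_1)$, we have

$$
V(t):=N\omega(t_*/N)+\frac{t-t_*}{2\lambda_1}-N\omega(t/N)\ \ge\ c\min\Big\{\frac{(t-t_*)^2}N,\,|t-t_*|\Big\}. \tag{2.4}
$$

Let $\nu$ be the product of Lebesgue measure in $y_1$ and the laws $\mathcal N(0,\tau_j)$ in $y_j$, $j\ge2$. Write $V$ for $V(|y|^2)$. The value $\omega(t_*/N)=\lambda_1-1-\frac12\log\lambda_1$ gives the exact formulas

$$
Z(B)=Z_*\int_B\exp\Big\{-V+\sum_if(h_i)-N\omega(r)\Big\}\,d\nu,\qquad Z^\circ=Z_*\int e^{-V}d\nu. \tag{2.5}
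$$

Put $\mathbb B=\{|y|^2\le3Na\}$.

**Lemma 2.2.** *For both pattern laws, $\int_{\mathbb B}e^{-V}d\nu\ge N^{-C}$ and $\sup_{y_\perp}\int e^{-V/4}dy_1\le N^C$. Hence $\log Z^\circ=\log Z_*+O(\log N)$. For Gaussian patterns and $u>0$,*

$$
\mathbb E_\Lambda Z(\{V>u\})\le N^CZ_*e^{-u/4}. \tag{2.6}
$$

*Proof.* By Chebyshev's inequality, $|y_\perp|^2\le\Sigma+3S<t_*$ with Gaussian probability at least $1/2$. For such $y_\perp$, the set of $y_1$ with $|y|^2-t_*\in[0,1]$ has length at least $c/\sqrt N$. This gives the first bound, and (2.4) gives the second.

For Haar $U$, the variable $\sigma\cdot Uy/(N\sqrt r)$ has density at most $C\sqrt N(1-s^2)^{(N-3)/2}$ on $[-1,1]$. Therefore
$$\mathbb E_\Lambda\prod_i\cosh h_i\le C\sqrt N\,e^{N\omega(r)+3\sqrt r}.$$
Since $3\sqrt r\le V/2+C$, this proves (2.6). ∎

### 2.3 Orthogonalization of the remainder

Until the end of Section 3 the patterns are Gaussian. With $g$ standard normal, define

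$$
c_k(r)=\mathbb Ef^{(k)}(\sqrt r g),\qquad f_r(s)=f(s)-c_0(r)-\tfrac12c_2(r)(s^2-r).
$$

Under $\mathcal N(0,r)$, the function $f_r$ is orthogonal to all polynomials of degree at most three. Since $\sum_ih_i^2=Nr$, subtracting the quadratic term does not change the sum:

$$
R(y):=\sum_if(h_i)-Nc_0(r)=\sum_if_r(h_i).
$$

Taylor expansion gives

$$
c_0(r)=\tfrac r2-\tfrac{r^2}4+\tfrac{r^3}3-\tfrac{17r^4}{24}+\tfrac{31r^5}{15}+O(r^6),\qquad
\omega(r)=\tfrac r2-\tfrac{r^2}4+\tfrac{r^3}3-\tfrac{5r^4}{8}+\tfrac{7r^5}{5}+O(r^6).
$$

Thus, uniformly on $\mathbb B$,

$$
\sum_if(h_i)-N\omega(r)=R(y)-\tfrac1{12}Nr^4(1-8r)+O(Na^6). \tag{2.7}
$$

For $y,y'\in\mathbb B$, let $h',r'$ correspond to $y'$, and put $\rho=y\cdot y'/N$. Let $(\xi,\xi')$ be a centered Gaussian pair with variances $r,r'$ and covariance $\rho$. Then

$$
\mathcal C(y,y'):=N\,\mathbb Ef_r(\xi)f_{r'}(\xi')=\tfrac N6(1-4r)(1-4r')\rho^4+O(Na^6). \tag{2.8}
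$$

Indeed, the fourth Hermite component contributes $Nc_4(r)c_4(r')\rho^4/24$, and $c_4(r)=-2+8r+O(r^2)$. The higher components have total $L^2$ norm $O(r^3)$, because $f$ differs from a quartic polynomial by $O(s^6)$.

The odd function

$$
p_r(s)=\int_0^1\mathbb Ef_r'\big(ts+\sqrt{(1-t^2)r}\,g\big)\,dt
$$

solves the Stein equation $sp_r(s)-rp_r'(s)=f_r(s)$. Since $f_r'(s)=\tanh s-c_2(r)s$ and $c_2(r)=1-O(r)$, for $r\le3a$ we have

$$
|p_r'|\le1,\quad |f_r'(s)|+|p_r(s)|\le C\min\{|s|,(|s|+\sqrt a)^3\},\quad |f_r(s)|\le C\min\{s^2+a,(s^2+a)^2\}. \tag{2.9}
$$

The next identity is a form of Stein's method on the orthogonal group; cf. Meckes (2008). Let $L_{ik}$ denote differentiation along $U\mapsto\exp\{t(e_ie_k^\top-e_ke_i^\top)\}U$, and set

$$
\mathcal D_y=\frac1N\sum_{i\ne k}p_r(h_i)h_kL_{ik},\qquad \Gamma(y,y')=\mathcal D_yR(y').
$$

**Lemma 2.3.** *Let $y,y'\in\mathbb B$. There is a random variable $e(y)$ with $|e(y)|\le6a$ such that, for every smooth $\Phi(U)$,*

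$$
\mathbb E\big[(R(y)-e(y))\Phi\big]=\mathbb E\,\mathcal D_y\Phi. \tag{2.10}
$$

*Moreover, for $|\theta|\le c/a$,*

$$
\mathbb Ee^{\theta R(y)}\le Ce^{C\theta^2\vartheta^2},\qquad
\mathbb E\exp\big\{c\,a^{-2}|\Gamma(y,y')-\mathcal C(y,y')|\big\}\le Ce^{C\vartheta^2}. \tag{2.11}
$$

*In particular, $\mathbb E|R(y)|\le C(1+\vartheta)$.*

*Proof.* Haar invariance gives $\mathbb EL_{ik}(p_r(h_i)h_k\Phi)=0$. Also
$$L_{ik}(p_r(h_i)h_k)=p_r'(h_i)h_k^2-p_r(h_i)h_i.$$
Summing over $i\ne k$ proves (2.10) with $e(y)=N^{-1}\sum_i\{h_ip_r(h_i)-h_i^2p_r'(h_i)\}$.

Gaussian integration by parts gives $\mathcal C(y,y')=N\rho\,\mathbb Ep_r(\xi)f'_{r'}(\xi')$. Direct differentiation then yields $\Gamma-\mathcal C=\rho W_1-W_2W_3/N$, where

$$
W_1=\sum_i\big\{p_r(h_i)f'_{r'}(h_i')-\mathbb Ep_r(\xi)f'_{r'}(\xi')\big\},\quad W_2=\sum_ih_if'_{r'}(h'_i),\quad W_3=\sum_ip_r(h_i)h_i'.
$$

All summands have mean zero under the law of $(\xi,\xi')$, because $\mathbb Ef_r''(\xi)=\mathbb Ep_r'(\xi)=0$.

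Any $n\le\lceil N/2\rceil$ of the pairs $(h_i,h_i')$ have joint law at most $C$ times that of independent copies of $(\xi,\xi')$. To see this, regard two columns of $\sqrt NU$ as a Gaussian matrix conditioned to have Gram matrix $NI_2$. The density ratio for $n$ rows is at most $\sup w_{N-n}/w_N(NI_2)$, where $w_k$ is the $2\times2$ Wishart density with $k$ degrees of freedom. By Stirling's formula, the numerator and denominator are both of order $N^{-3/2}$.

Put $H=1+(\xi^2+\xi'^2)/a$. If a variable $T$ satisfies $|T|\le C\min\{aH,vH^3\}$, then
$$\mathbb Ee^{\theta(T-\mathbb ET)}\le e^{C\theta^2v^2},\qquad|\theta|\le c/a,$$
by the inequality $e^u\le1+u+u^2e^{|u|}$. By (2.9), this applies with $v=a^3$ to $W_1$ and with $v=a^2$ to $R,W_2,W_3$. Split each sum into two halves and use Cauchy–Schwarz. Its moment generating function is then at most $Ce^{CN\theta^2v^2}$.

This proves the first bound in (2.11). It also handles $\rho W_1$, since $|\rho|\le3a$. Finally, $|W_2|,|W_3|\le CNa$ always. Chernoff's inequality therefore gives $\mathbb P(|W_k|>u)\le Ce^{-cu^2/(Na^2)}$ for $k=2,3$. Hence $\mathbb E\exp\{c|W_2W_3|/(Na^2)\}\le C$, and another use of Cauchy–Schwarz completes the proof. ∎

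### 2.4 Gaussian comparison

**Proposition 2.4.** *Let $\pi$ be a deterministic probability measure on $\mathbb B$. Let $\widetilde R$ be a continuous centered Gaussian field with variance at most $C\vartheta^2$. Suppose that its covariance $\widetilde{\mathcal C}$ differs from $\mathcal C$ by at most $\Delta$ on the support of $\pi$. Then*

$$
\mathbb E\big|\log\pi(e^R)-\mathbb E\log\pi(e^{\widetilde R})\big|\le C(1+\vartheta+Na^6+\Delta).
$$

*Proof.* Take $\widetilde R$ independent of $U$. Put $H_t=\sqrt tR+\sqrt{1-t}\,\widetilde R$ and $F_t=\log\pi(e^{H_t})$. Let $\langle\cdot\rangle_t$ denote the average over independent samples from $e^{H_t-F_t}\pi$.

By convexity, the relative entropy of this measure with respect to $\pi$ is at most $\log\pi(e^{2H_t})-2F_t$. By Jensen's inequality and Lemma 2.3, its expectation is at most $C(1+\vartheta^2)$. The entropy inequality and (2.11) now give

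$$
\mathbb E\big\langle|\Gamma(y,y')-\mathcal C(y,y')|\big\rangle_t\le Ca^2(1+\vartheta^2). \tag{2.12}
$$

The same argument applies if $y'=y$, or if $y$ is a fixed point of $\mathbb B$.

Let $\varphi(u)=\{1+(u-\mathbb EF_0)^2\}^{1/2}$. Use (2.10) with $\Phi=\varphi'(F_t)e^{H_t(y)-F_t}$, and Gaussian integration by parts for $\widetilde R$. With $\mathcal E=\Gamma-\widetilde{\mathcal C}$, this gives

$$
\frac d{dt}\mathbb E\varphi(F_t)=\frac12\mathbb E\Big[\varphi'(F_t)\langle\mathcal E(y,y)\rangle_t+(\varphi''-\varphi')(F_t)\langle\mathcal E(y,y')\rangle_t\Big]+O\Big(\frac a{\sqrt t}\Big).
$$

Integrate this identity using (2.12). The Gaussian Poincaré inequality gives $\operatorname{Var}F_0\le C\vartheta^2$, so $\mathbb E\varphi(F_0)\le C(1+\vartheta)$, and the claim follows. ∎

## 3 Gaussian patterns

This section evaluates (2.5). In Sections 3.1–3.4 we assume $\kappa\to0$. Section 3.5 treats $\kappa\to\infty$.

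### 3.1 Reduction to a quartic field

Define

$$
\mathbb S=\big\{\big||y|^2-t_*\big|\le\sqrt N\,M^{1/3}\big\}\subset\mathbb B,\qquad K(t)=\frac{t^4}{6N^3\lambda_+^8}.
$$

Let $\widetilde R(y)=K(1)^{1/2}\sum J_{ijkl}\,y_iy_jy_ky_l$, where the $J_{ijkl}$ are independent standard normal variables. This field has covariance $K(y\cdot y')$. For $|t|\le CNa$ we have $|K'(t)|\le Ca^3$ and $K''(t)\le Ca^2/N$. Put

$$
Y(B)=\int_B\exp\big\{-V+\widetilde R(y)-\tfrac12K(|y|^2)\big\}\,d\nu .
$$

On $\mathbb S$ we have $r=2a+O(a^2+M^{1/3}/\sqrt N)$, while $\lambda_+^{-8}=1-16a+O(a^2)$. Hence (2.8) differs from $K(y\cdot y')$ by at most

$$
C\vartheta^2\big(a^2+M^{1/3}/\sqrt N\big)=C(\kappa^4+\kappa^3)M^{1/3}.
$$

The same bound holds for the difference between (2.7) and $R(y)-K(|y|^2)/2$. Apply Proposition 2.4 conditionally on $\Lambda$. For any set $B\subset\mathbb S$ of positive measure depending only on $\Lambda$, it gives

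$$
\log\big(Z(B)/Z_*\big)=\mathbb E_\Lambda\log Y(B)+o_P(M^{1/3}). \tag{3.1}
$$

### 3.2 An upper bound

For fixed $\delta\in(0,1)$, let $B_\pm=\{y\in\mathbb S:\pm(|y_\perp|^2-\Sigma)\ge\delta Na/2\}$.

**Proposition 3.1.** *If $\kappa\to0$, then*

$$
\mathbb E_\Lambda\log Y(\mathbb S)\le-\tfrac12K(\bar t)+o_P(M^{1/3}),\qquad
\mathbb E_\Lambda\log Y(B_\pm)\le-\tfrac12K(\bar t)-\frac{\delta M^{1/3}}{8\eta S}+o_P(M^{1/3}).
$$

*Proof.* Put $\gamma^2=K'(\bar t)$, so that $\gamma^2\bar t=4K(\bar t)$. Convexity gives $K(t)\ge\gamma^2t-3K(\bar t)$ for all real $t$. Interpolate between $\widetilde R$ and the linear field $\gamma g\cdot y$, subtracting half the variance throughout. The derivative of the expected logarithm is $-\frac12\mathbb E_\Lambda\langle K(y\cdot y')-\gamma^2y\cdot y'\rangle$. Therefore

$$
\mathbb E_\Lambda\log Y(B)\le\tfrac32K(\bar t)+\mathbb E_\Lambda\log\int_Be^{-V+\gamma g\cdot y-\gamma^2|y|^2/2}\,d\nu .
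$$

By (2.4), $-V-\gamma^2|y|^2/2\le-\gamma^2t_*/2+CNa^6$ on $\mathbb S$. Integration over $|y_1|\le\sqrt{3Na}$ contributes $O(\vartheta+\log N)$. For $|\theta|\le1/(4S)$, the Gaussian integral over $y_\perp$ satisfies

$$
\begin{aligned}
\mathbb E_\Lambda\log\int e^{\gamma g_\perp\cdot y_\perp+\theta(|y_\perp|^2-\Sigma)}
&=\sum_{j\ge2}\Big\{\frac{\gamma^2\tau_j}{2(1-2\theta\tau_j)}-\frac12\log(1-2\theta\tau_j)-\theta\tau_j\Big\}\\
&\le\tfrac12\gamma^2\Sigma+\gamma^2S+C .
\end{aligned}
$$

Take $\theta=0$ for $\mathbb S$ and $\theta=\pm1/(4S)$ for $B_\pm$. The main terms add up to $\frac32K(\bar t)-\frac12\gamma^2\bar t=-\frac12K(\bar t)$. All errors are $o_P(M^{1/3})$ by (2.1) and Lemma 2.1(b). ∎

### 3.3 A matching lower bound

**Proposition 3.2.** *If $\kappa\to0$, then $\mathbb E_\Lambda\log Y(\mathbb S)\ge-\frac12K(\bar t)-o_P(M^{1/3})$.*

*Proof.* We construct a center by orthogonal increments, and then integrate around it. Put

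$$
A=\operatorname{diag}(0,\tau_2^{-1},\dots,\tau_M^{-1}),\qquad \mathcal H(y)=\widetilde R(y)-\tfrac12y^\top Ay,
$$

$$
L=\lceil\log_2M\rceil,\qquad t_0=\bar t-3S,\qquad d_l=\kappa Na\,2^{-l},\qquad \varrho_l=t_0-\sum_{l<i\le L}d_i .
$$

Let $s_1=K'(\varrho_0)$, and $s_l=K'(\varrho_{l-1})-K'(\varrho_{l-2})$ for $2\le l\le L$. Then $s_l\le Ca^32^{-l}$. Since $a^2S^2/N=\kappa^2(\eta S)^2$, w.h.p.

$$
s_lS^2\le d_l/4,\qquad 1\le l\le L. \tag{3.2}
$$

*Step 1: construction.* Start with $b^{-1}=0$, $b^0=\sqrt{\varrho_0}\,e_1$ and $E_0=\mathbb Re_1$. Let $P_l$ denote the projection on $E_l^\perp$. For $l=1,\dots,L$, define

$$
g^l=P_{l-1}\big(\nabla\widetilde R(b^{l-1})-\nabla\widetilde R(b^{l-2})\big),\qquad
\Phi_l=\max_{u\perp E_{l-1},\ |u|^2=d_l}\big\{g^l\cdot u-\tfrac12u^\top Au\big\}.
$$

Let $u^l$ be the maximizer. It is almost surely unique and is an odd function of $g^l$. Set $b^l=b^{l-1}+u^l$ and $E_l=E_{l-1}\oplus\mathbb Ru^l$. Then $|b^l|^2=\varrho_l$.

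Let $\mathcal F_l$ be generated by $\Lambda,u^1,\dots,u^l$ and the restriction of $\nabla\widetilde R$ to $E_l$. Let $\mathcal F_{-1}$ be generated by $\Lambda$. Note that $u^{l+1}$ is $\mathcal F_l$-measurable.

In an orthonormal basis adapted to $E_l$, the field $\mathcal F_l$ reveals exactly those coefficients of $\widetilde R$ whose monomials have degree at most one in $E_l^\perp$. By rotation invariance and induction on $l$, the other coefficients keep their original law. Thus, for $\zeta\perp E_l$,

$$
\widetilde R(b^l+\zeta)=\widetilde R(b^l)+\nabla\widetilde R(b^l)\cdot\zeta+R_l(\zeta), \tag{3.3}
$$

where, given $\mathcal F_l$, the field $R_l$ is centered Gaussian with covariance $K_l(\zeta\cdot\hat\zeta)$, and

$$
K_l(t)=K(\varrho_l+t)-K(\varrho_l)-K'(\varrho_l)t .
$$

Differentiating the covariance shows that $g^l\sim\mathcal N(0,s_lP_{l-1})$ given $\mathcal F_{l-2}$. In particular, $u^l$ is conditionally symmetric. By (3.3),

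$$
\mathcal H(b^l)-\mathcal H(b^{l-1})=\Phi_l+\big(\nabla\widetilde R(b^{l-2})-Ab^{l-1}\big)\cdot u^l+R_{l-1}(u^l).
$$

The second term has mean zero given $\mathcal F_{l-2}$, and the third has mean zero given $\mathcal F_{l-1}$. Hence $\mathbb E_\Lambda\mathcal H(b^L)=\sum_l\mathbb E_\Lambda\Phi_l$.

*Step 2: the gain from one increment.* Let $T_l$ be the inverse of the compression of $A$ to $E_l^\perp$. By interlacing, its $i$-th largest eigenvalue lies in $[\tau_{i+l+1},\tau_{i+1}]$. Therefore

$$
\Sigma-lS\le\operatorname{tr}T_l\le\Sigma,\qquad \|T_l\|_{\rm Fr}\le S,\qquad \|T_l\|\ge\tau_{l+2}. \tag{3.4}
$$

Condition on $\mathcal F_{l-2}$, and write $T=T_{l-1}$ and $g=g^l$. By (3.2) and the Markov and Chebyshev inequalities, with probability at least $1-\frac14-\frac29>\frac12$,

$$
|Tg|^2\le d_l,\qquad g^\top Tg\ge s_l(\operatorname{tr}T-3S).
$$

On this event choose a multiple $w$ of the leading eigenvector of $T$ such that $w\cdot Tg\ge0$ and $|Tg+w|^2=d_l$. Then $|w|^2\le d_l$. The trial point $u=Tg+w$ gives
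$$\Phi_l\ge\tfrac12g^\top Tg-\frac{d_l}{2\|T\|}.$$
Moreover, $\Phi_l$ is $\sqrt{d_l}$-Lipschitz in $g$, so its conditional variance is at most $d_ls_l$. It follows that

$$
\mathbb E_\Lambda\Phi_l\ge\tfrac12s_l\big(\Sigma-(l+2)S\big)-\frac{d_l}{2\tau_{l+1}}-\sqrt{2d_ls_l}.
$$

By Lemma 2.1(b), the three losses sum over $l$ to $O(a^3S)+O_P(\kappa Na\eta)+O(\vartheta)=o_P(M^{1/3})$. Also $\sum_ls_l=K'(t_0-d_L)$ and $d_L\le Na/M$. Thus

$$
\mathbb E_\Lambda\mathcal H(b^L)\ge\tfrac12K'(t_0)\Sigma-o_P(M^{1/3}). \tag{3.5}
$$

*Step 3: integration around the center.* Condition on $\mathcal F_L$. Let $e$ be a leading unit eigenvector of $T_L$, and let $T'$ be the restriction of $T_L$ to $E_L^\perp\cap e^\perp$. Draw $\zeta'\sim\mathcal N(0,T')$ conditioned on the event

$$
\big||\zeta'|^2-\operatorname{tr}T'\big|\le3S,\qquad \zeta'^\top T'\zeta'\le4S^2,
$$

which has probability at least $1/2$. Let $\pi$ be the law of $\zeta=\zeta'\pm qe$, with a fair independent sign and

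$$
q^2=\Sigma+3S-|\zeta'|^2\in[0,(L+7)S].
$$

The measure $\pi$ is symmetric, and $|b^L+\zeta|^2=t_*$.

Restrict the integral $Y(\mathbb S)$ to points $b^L+\zeta+w$, where $w$ lies in a centered cube of side $N^{-10}$ in $E_L\oplus\mathbb Re$. For either sign, the map $(\zeta',w)\mapsto y$ is injective and preserves volume. The restriction has three costs in the logarithm.

- The volume of the cube costs $O(L\log N)$. The oscillation of the exponent over the cube has expectation $o(1)$, because $\mathbb E_\Lambda\sup_{\mathbb B}|\nabla\widetilde R|\le CN^2$.
- By interlacing, the ratio of the Gaussian normalizing constants is at least $\prod_{j=2}^{L+2}(2\pi\tau_j)^{-1/2}$. This costs $O(L\log N)$.
- The component $qe$ costs $q^2/(2\|T_L\|)=O_P(L^2)$, by (3.4) and Lemma 2.1(b).

With $\ell=\nabla\widetilde R(b^L)-Ab^L$, we obtain

$$
\mathbb E_\Lambda\log Y(\mathbb S)\ge\mathbb E_\Lambda\mathcal H(b^L)-\tfrac12K(t_*)+\mathbb E_\Lambda\log\pi\big(e^{\ell\cdot\zeta+R_L(\zeta)}\big)-O_P(\log^2N). \tag{3.6}
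$$

The term $\ell\cdot\zeta$ can be dropped by Jensen's inequality, since both $\pi$ and the conditional law of $R_L$ are invariant under $\zeta\mapsto-\zeta$.

*Step 4: the remaining field.* Continue to condition on $\mathcal F_L$. Let $\hat\zeta$ be an independent copy of $\zeta$, and put

$$
W_t=\sqrt tR_L-\tfrac t2K_L(t_*-t_0),\qquad D(t)=-\mathbb E\log\pi(e^{W_t}),
$$

$$
\Psi(t,s)=\mathbb E\log\pi^{\otimes2}\big(e^{W_t(\zeta)+W_t(\hat\zeta)+sK_L(\zeta\cdot\hat\zeta)}\big).
$$

Convexity of $K$ gives $K_L\ge0$. Gaussian integration by parts then gives $\partial_t\Psi\le\partial_s\Psi$, so $\Psi(t,1)\le\Psi(0,2)$ for $t\le1$. By Jensen's inequality,

$$
D'(t)=\tfrac12\mathbb E\langle K_L(\zeta\cdot\hat\zeta)\rangle_t\le\tfrac12\Psi(t,1)+D(t).
$$

Hence $D(1)\le\Psi(0,2)$.

Next, $K_L(t)\le Ca^2t^2/N$ on the relevant range, and $|\zeta\cdot\hat\zeta|\le|\zeta'\cdot\hat\zeta'|+(L+7)S$. Remove the conditioning on $\hat\zeta'$ at the cost of a factor two. Given $\zeta'$, the product $\zeta'\cdot\hat\zeta'$ is then Gaussian with variance at most $4S^2$. Since $a^2S^2/N=o_P(1)$, we get $\Psi(0,2)=O_P(L^2)$, with a bound depending only on $\Lambda$.

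Insert this bound and (3.5) into (3.6). Up to $o_P(M^{1/3})$, the resulting lower bound is

$$
\tfrac12K'(t_0)\Sigma-\tfrac12K(t_*)+\tfrac12K_L(t_*-t_0)=-\tfrac12K(t_0)-\tfrac32K'(t_0)S=-\tfrac12K(\bar t)+O(a^3S).
$$

The last error is $O_P(\kappa^2M^{1/3})$. ∎

### 3.4 Condensation below the threshold

**Proposition 3.3.** *Let the patterns be Gaussian and $\kappa\to0$. Then*

$$
\log Z=F+\tfrac12M^{1/3}\chi_1+o_P(M^{1/3}). \tag{3.7}
$$

*Moreover, for every fixed $\delta\in(0,1)$, the following bound holds w.h.p. with $\iota=1$:*

$$
Q\Big(y\notin\mathbb B\ \text{ or }\ \Big|\frac{y_1^2}{Na}-\iota\Big|>\delta\Big)\le e^{-M^{1/4}}. \tag{3.8}
$$

*Proof.* Equation (3.1) and Propositions 3.1 and 3.2 give
$$\log(Z(\mathbb S)/Z_*)=-\tfrac12K(\bar t)+o_P(M^{1/3}).$$
By (2.4) and (2.6), $Z(\mathbb S^c)\le Z_*e^{-cM^{2/3}}$ w.h.p. This is negligible because $K(\bar t)=O(\vartheta^2)=o(M^{2/3})$. Lemma 2.1(b) gives

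$$
K(\bar t)=\frac N6\Big(\frac a{1+a}\Big)^4+O_P(a^3/\eta),
$$

so (3.7) follows from (2.2).

On $\mathbb S$ we have $y_1^2=Na+\Sigma-|y_\perp|^2+o_P(Na)$. The event in (3.8) is therefore contained in $\mathbb S^c\cup B_+\cup B_-$. Apply (3.1), Proposition 3.1 and the tightness of $\eta S$. ∎

### 3.5 Loss of condensation above the threshold

**Proposition 3.4.** *Let the patterns be Gaussian and $\kappa\to\infty$. Then (3.8) holds w.h.p. with $\iota=0$. Moreover, (3.7) is false for every deterministic sequence in place of $F$.*

*Proof.* Jensen's inequality, Lemmas 2.2 and 2.3, and (2.7) give
$$\log(Z/Z_*)\ge-O_P(\vartheta^2+\log N)=-o_P(M).$$
Since $V\ge cM$ outside $\mathbb B$, (2.6) gives $Q(\mathbb B^c)\le e^{-cM}$ w.h.p. Put

$$
B=\{y\in\mathbb B:y_1^2\ge\delta Na\},\qquad B'=\{y\in\mathbb B:y_1^2\le\delta Na/2\},\qquad \Delta=\log\frac{Z(B)}{Z(B')}.
$$

Fix an integer $k$. Define $\Delta_k$ in the same way after replacing $\lambda_2,\dots,\lambda_k$ by $\lambda_1$ in the integrand $\exp\{-\frac12\sum_jy_j^2/\lambda_j+\sum_if(h_i)\}$. Then

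$$
|\Delta-\Delta_k|\le CNa(\lambda_1-\lambda_k)=O_P(M^{1/3})=o_P(\vartheta). \tag{3.9}
$$

Under the modified measure on $\mathbb B$, averaged over $U$, the coordinates $y_1,\dots,y_k$ are exchangeable. Hence $y_1^2$ has mean at most $3Na/k$. If $\Delta_k>0$, the modified measure gives $\mathbb B\setminus B'$ mass at least $1/2$. Thus

$$
\mathbb P(\Delta_k>0)\le\frac{12}{\delta k}. \tag{3.10}
$$

We next show that $\Delta_k$ is rarely close to zero. Put $y^\circ=\sqrt{Na}\,e_1$. By (2.8),
$$\mathcal C(y^\circ,y)=\frac{\vartheta^2}6\Big\{\Big(\frac{y_1^2}{Na}\Big)^2+O(a)\Big\}.$$
The derivative $\mathcal D_{y^\circ}\Delta_k$ is the difference of the Gibbs averages of $\Gamma(y^\circ,\cdot)$ over $B$ and over $B'$. By (2.12) at $t=1$,

$$
\mathcal D_{y^\circ}\Delta_k\ge\delta^2\vartheta^2/10-\mathcal R,\qquad \mathcal R\ge0,\qquad \mathbb E\mathcal R\le Ca^2\vartheta^2 .
$$

Let $\psi$ be smooth, bounded and nondecreasing, with bounded derivative and $\psi'\ge1$ on $[-1,1]$. Apply (2.10) to $\Phi=\psi(\Delta_k/(\varepsilon\vartheta))$. Since $\mathbb E|R(y^\circ)|\le C\vartheta$, we get

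$$
\frac{\delta^2\vartheta^2}{10}\,\mathbb P(|\Delta_k|\le\varepsilon\vartheta)\le C\varepsilon\vartheta^2+Ca^2\vartheta^2 .
$$

Together with (3.9) and (3.10), this gives
$$\limsup\mathbb P(\Delta>-M^{1/3})\le\frac{12}{\delta k}+\frac{C\varepsilon}{\delta^2}.$$
Let $k\to\infty$ and $\varepsilon\to0$. Since $Q(B)\le e^\Delta$, this proves (3.8).

Suppose now that (3.7) holds with some deterministic centering. By Lemma 2.1(b), both it and (3.8) also hold for $(\Lambda^+,U)$. Write $Z^+$ for the corresponding partition function. The expansion gives $\log(Z^+/Z)=\frac12M^{1/3}+o_P(M^{1/3})$. On the other hand, comparison of the integrands gives, w.h.p.,

$$
Z\ge e^{-Na\eta/4}\,Z^+(\{y_1^2\le Na/2\})\ge\tfrac12e^{-M^{1/3}/4}Z^+ .
$$

This is a contradiction. ∎

## 4 Binary patterns and the main results

This section removes the Gaussian assumption. The replacement argument needs delocalization of $x$. The eigenvector $v_1$ is located by means of an independent sample from $Q^\circ$. Fix $\varepsilon=\epsilon_0/100$, and put

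$$
\mathbb D=\Big\{x\in\mathbb R^M:\sum_\mu x_\mu^4\le N^{\varepsilon-1}\Big\}.
$$

### 4.1 Delocalization

**Lemma 4.1.** *For both pattern laws, $Q(\mathbb D)\to1$ and $Q^\circ(x\in\mathbb D,\ |Xx|_\infty\le N^\varepsilon)\to1$ in probability.*

*Proof.* Let $I$ be a set of $k$ patterns, and put $\theta=\sqrt{k\log N/N}$. Let $X_I$ and $m_I$ be the corresponding parts of $X$ and $m$. We claim that w.h.p. over $X$ and $\sigma\sim G$,

$$
|m_I|^2\le C\theta\quad\text{for all }I. \tag{4.1}
$$

Since $|m|^2\le\lambda_1$, it suffices to consider $\theta$ below a small constant. Call $X_I$ *good* if $\|X_I\|^2\le N(1+C\theta)$ and, for every unit vector $x$, at least $N/8$ coordinates of $X_Ix$ have modulus at least $1/2$.

W.h.p. all these submatrices are good. For the first condition, use a union bound and the inequality
$$\mathbb P(\|X_I\|>\sqrt N+C\sqrt k+t)\le2e^{-ct^2}$$
from Vershynin (2012, Theorem 5.39). For the second, each coordinate qualifies with probability at least $3/16$, by the Paley–Zygmund inequality. Slabs in $\mathbb R^M$ have VC dimension $O(M)=o(N)$, so the uniform law of large numbers covers all $I$ at once.

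We have $f(s)\le s^2/2-c\min\{s^2,s^4\}$. Hence, for good $X_I$,

$$
-\frac{N|x|^2}{2(1+\theta)}+\sum_if((X_Ix)_i)\le C\theta N|x|^2-cN\min\{|x|^2,|x|^4\}\le CN\theta^2-\theta N|x|^2 .
$$

Gaussian integration as in (2.3) gives

$$
2^{-N}\sum_\sigma e^{(1+\theta)N|m_I|^2/2}\le N^{Ck}. \tag{4.2}
$$

Let $G'$ be the Gibbs measure without the patterns in $I$. Then $G\le e^{N|m_I|^2/2}G'$. Multiply the rows of $X_I$ by independent fair signs. This preserves the law of $X$, the measure $G'$ and goodness, and it turns the argument of $m_I$ into a uniform configuration. By (4.2), for large $C'$,

$$
\mathbb E\big[\mathbf 1_{\{X_I\text{ good}\}}\,G(|m_I|^2\ge C'\theta)\big]\le N^{Ck}e^{-C'N\theta^2/2}\le N^{-2k}.
$$

A union bound proves (4.1). The $k$-th largest of the $m_\mu^2$ is therefore at most $C\sqrt{\log N/(kN)}$, so $\sum_\mu m_\mu^4\le C\log^2N/N$. Adding $g/\sqrt N$ proves the claim for $Q$.

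By Lemma 2.2, $Q^\circ(\mathbb B)\to1$. Given the moduli $|y_j|$, the signs of the $y_j$ are independent and fair under $Q^\circ$. Hoeffding's inequality and Lemma 2.1(a) then give $|x|_\infty^2\le N^{\varepsilon/2}a/M$ and $|Xx|_\infty^2\le N^\varepsilon a$ w.h.p. These bounds imply the claim for $Q^\circ$. ∎

**Lemma 4.2.** *For both pattern laws and fixed $\delta>0$, w.h.p.,*

$$
\sup_{|x|^2\le4a}Q^\circ\Big(x':\ \Big|\frac{|x\cdot x'|}a-\frac{|x\cdot v_1|}{\sqrt a}\Big|>\delta\Big)\le e^{-M^{1/4}}.
$$

*Proof.* Let $y$ be the coordinates of $x'$, and fix a small $\delta'>0$. By Lemma 2.2, $||y|^2-t_*|\le\delta'Na$ except with $Q^\circ$-probability $N^Ce^{-c\delta'^2M}$. By the same lemma, the law of $y_\perp$ is at most $N^C$ times $\bigotimes_j\mathcal N(0,\tau_j)$.

Under this Gaussian law, Chernoff's inequality with parameter $1/(4S)$ gives $||y_\perp|^2-\Sigma|\le\delta'Na$ except with probability $Ce^{-\delta'Na/(4S)}$. The two bounds imply $(x'\cdot v_1)^2=a(1+O(\delta'))$. Under the same law, $x\cdot x'-(x\cdot v_1)(x'\cdot v_1)$ is centered Gaussian with variance at most $CaS/N$. The lemma follows from $Na/S\ge M^{1/3}N^{-\varepsilon}$. ∎

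### 4.2 Replacement of the patterns

Choose a smooth compactly supported $\phi$ with $0\le\phi(s)\le s^2$ and $\phi(s)=s^2$ on $[-1,1]$. Define $\widehat Z$ by restricting (2.3) to $\mathbb D$. Define $\widehat Z^\circ$ by restricting the integral for $Z^\circ$ to $\mathbb D$ and replacing $|h|^2$ with $\sum_iN^{2\varepsilon}\phi(h_i/N^\varepsilon)$. Let $\widehat Q,\widehat Q^\circ$ be the corresponding probability measures.

These changes only decrease the integrands. By Lemma 4.1, for both pattern laws and in probability,

$$
\widehat Z/Z\to1,\qquad \widehat Z^\circ/Z^\circ\to1,\qquad \|\widehat Q\otimes\widehat Q^\circ-Q\otimes Q^\circ\|_{\rm TV}\to0. \tag{4.3}
$$

**Lemma 4.3.** *Let $\Xi$ be either $\log(\widehat Z/\widehat Z^\circ)$ or $\log\widehat Q\otimes\widehat Q^\circ(E)$, where $E$ is a deterministic set meeting $\mathbb D^2$ in positive measure. Let $\mathbb P_1,\mathbb P_2$ be the two pattern laws, in either order. Then, uniformly in $u\in\mathbb R$,*

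$$
\mathbb P_1(\Xi\le u)\le\mathbb P_2(\Xi\le u+M^{1/10})+o(1).
$$

*Proof.* The variable $\Xi$ is a difference of logarithms of two integrals over deterministic subsets of $\mathbb D$ or $\mathbb D^2$. Put $w_\mu=N^\varepsilon(|x_\mu|+|x'_\mu|)\le1$, omitting $x'$ for integrals over $\mathbb D$. For $1\le k\le4$, the $k$-th derivative of either exponent in $X_{i\mu}$ is bounded by $Cw_\mu^k$.

Let $\varphi$ be a smooth step function, and put $\Phi=\varphi((\Xi-u)/M^{1/10})$. Hölder's inequality gives

$$
|\partial_{i\mu}^4\Phi|\le CM^{-1/10}\langle w_\mu^4\rangle,
$$

where $\langle\cdot\rangle$ is the sum of the two Gibbs averages. Changing one entry of $X$ by $s$ changes these averages by at most a factor $e^{C|s|}$.

Let each entry be Gaussian with probability $t$ and binary otherwise, independently. Then $\frac d{dt}\mathbb E\Phi$ is the sum of the effects of single replacements. The two laws have the same first three moments, so Taylor's formula gives

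$$
\Big|\frac d{dt}\mathbb E\Phi\Big|\le CM^{-1/10}\sum_{i,\mu}\mathbb E\langle w_\mu^4\rangle\le CN^{5\varepsilon}M^{-1/10}\to0 .
$$

Integration over $t\in[0,1]$ completes the proof. ∎

### 4.3 Condensation and the limit law

**Theorem 4.4.** *Let the patterns be binary or Gaussian, and let $N^{\epsilon_0}\le M=o(N)$. Let $\sigma$ be sampled from $G$. Then, in probability,*

$$
\sqrt{\frac NM}\,\big(m(\sigma)\cdot v_1\big)^2\longrightarrow
\begin{cases}1,& M/N^{3/4}\to0,\\ 0,& M/N^{3/4}\to\infty .\end{cases}
$$

*Proof.* Let $\iota$ be the claimed limit. For $\delta\in(0,1)$, put

$$
E=\Big\{(x,x'):\ |x|^2>4a\ \text{ or }\ \Big|\frac{|x\cdot x'|}a-\iota\Big|>\delta\Big\}.
$$

For Gaussian patterns, (3.8) and Lemma 4.2 give $Q\otimes Q^\circ(E)\le2e^{-M^{1/4}}$ w.h.p. The truncated integrands are smaller, so (4.3) implies
$$\log\widehat Q\otimes\widehat Q^\circ(E)\le-M^{1/4}+C\quad\text{w.h.p.}$$
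By Lemma 4.3 and (4.3), $Q\otimes Q^\circ(E)\to0$ in probability for binary patterns as well.

Apply Lemma 4.2 once more. For both laws, it gives $|x\cdot v_1|/\sqrt a\to\iota$ under $Q$. Finally, $x\cdot v_1-m(\sigma)\cdot v_1$ is centered normal with variance $1/N=o(a)$. ∎

**Theorem 4.5.** *Under the assumptions of Theorem 4.4, let $F$ be given by (1.1). If $M/N^{3/4}\to0$, then*

$$
\log Z=F+\frac{\sqrt{NM}}2\,(\lambda_1-\lambda_+)+o_P(M^{1/3}), \tag{4.4}
$$

*and consequently*

$$
2M^{-1/3}(\log Z-F)\Rightarrow\mathrm{TW}_1 .
$$

*If $M/N^{3/4}\to\infty$, then (4.4) is false for every deterministic sequence in place of $F$.*

*Proof.* By (2.2) and Lemma 2.2, relation (4.4) with a centering $F'$ is equivalent to

$$
\log(Z/Z^\circ)=F'-F^\circ+o_P(M^{1/3}).
$$

By (4.3) and Lemma 4.3, this holds for binary patterns if and only if it holds for Gaussian patterns. Now use Propositions 3.3 and 3.4 and the convergence of $\chi_1$. ∎

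### 4.4 Critical dimension

Two energies determine the threshold. Moving the condensate from $v_1$ to $v_2$ costs about $Na\eta=M^{1/3}$. The remainder $R$ fluctuates at a fixed point on the scale $\vartheta=M/\sqrt N$. These agree at $M\asymp N^{3/4}$.

Theorem 4.4 can be compared with Talagrand's value $a$ for the overlap. Put $u_1=Ue_1$, so that $\sigma\cdot u_1/\sqrt N=m(\sigma)\cdot v_1/\sqrt{\lambda_1}$. The part of $\sigma^1\cdot\sigma^2/N$ carried by $u_1$ has modulus $(1+o_P(1))a$ below the threshold and $o_P(a)$ above it. In Talagrand's range, the order thus persists beyond $N^{3/4}$ but leaves the leading eigenvector.

The results do not describe the crossover $M\asymp N^{3/4}$ or the size of the fluctuations above it. They also do not cover $M$ growing more slowly than every power of $N$.

## A Spectral estimates

This appendix proves Lemma 2.1. Let $\mu$ be the Marchenko–Pastur law with ratio $a^2$, supported on $[\lambda_-,\lambda_+]$ with $\lambda_-=(1-a)^2$. Put

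$$
\mathcal L(z)=\int\log(z-\lambda)\,\mu(d\lambda),\qquad T_0=\frac{Na}{1+a},\qquad P_z(T)=zT^2+(N-M-Nz)T+NM .
$$

The roots of $P_z$ are

$$
T_\pm(z)=\frac N{2z}\Big\{z-1+a^2\pm\sqrt{(z-\lambda_+)(z-\lambda_-)}\Big\}.
$$

For $z\ge\lambda_+$ we have $M\mathcal L'(z)=T_-(z)$, and $T_\pm(\lambda_+)=T_0$. The substitution $z=(1+aw)(1+a/w)$, $0<w\le1$, gives $\mathcal L'(z)=w/(a+a^2w)$. Integration yields

$$
\mathcal L(\lambda_+)=a^{-1}+\log a+(1-a^{-2})\log(1+a). \tag{A.1}
$$

We also use

$$
\Sigma=\lambda_1^2\sum_{j\ge2}\frac1{\lambda_1-\lambda_j}-(M-1)\lambda_1,\qquad
N\lambda_+(\lambda_+-1)-\lambda_+^2T_0+M\lambda_+=Na(1+a)^3. \tag{A.2}
$$

### A.1 Proof of Lemma 2.1(a)

We use two published results, both valid for our two pattern laws.

1. If $M\to\infty$ and $M=o(N)$, the point process $(\chi_j)$ converges to the Airy$_1$ process, in a topology which gives convergence of its largest points. This process is simple, and its largest point has law $\mathrm{TW}_1$. The result is due to Soshnikov and Péché; see Feldheim and Sodin (2010, Sections I.1 and I.2).

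2. Define $\gamma_j$ by $\mu[\gamma_j,\infty)=j/M$. For every $\varepsilon>0$, w.h.p. and for all $j$,
$$|\lambda_j-\gamma_j|\le N^\varepsilon\eta\,\min\{j,M+1-j\}^{-1/3},\qquad |v_j|_\infty^2\le N^\varepsilon/M,\qquad |Ue_j|_\infty^2\le N^{\varepsilon-1}.$$
See Bloemendal et al. (2014, Theorems 2.8 and 2.10).

It remains to estimate $S$, $\bar t$ and $Z_*$. By the second result, w.h.p. the eigenvalue counting function is within $N^\varepsilon$ of that of $M\mu$, and the spectrum is within $N^\varepsilon\eta$ of $[\lambda_-,\lambda_+]$. Put $z=\lambda_++2N^\varepsilon\eta$. Summation by parts gives

$$
\sum_j\log(z-\lambda_j)=M\mathcal L(z)+O(N^{2\varepsilon}),\quad
\sum_j\frac1{z-\lambda_j}=T_-(z)+O(\eta^{-1}),\quad
\sum_j\frac1{(z-\lambda_j)^2}=O(\eta^{-2}).
$$

On $[\lambda_+,z]$ we have $T_-=T_0+O(N^\varepsilon/\eta)$. By the first result, $\lambda_1-\lambda_2\ge N^{-\varepsilon}\eta$ w.h.p., so $z-\lambda_j\le4N^{2\varepsilon}(\lambda_1-\lambda_j)$ for $j\ge2$. Remove the term $j=1$ and expand from $z$ to $\lambda_1$. This gives

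$$
\sum_{j\ge2}\frac1{(\lambda_1-\lambda_j)^2}\le\frac{N^{C\varepsilon}}{\eta^2},\qquad
\sum_{j\ge2}\frac1{\lambda_1-\lambda_j}=T_0+O\Big(\frac{N^{C\varepsilon}}\eta\Big), \tag{A.3}
$$

$$
\sum_{j\ge2}\log(\lambda_1-\lambda_j)=M\mathcal L(\lambda_+)+T_0(\lambda_1-\lambda_+)+O(N^{C\varepsilon}).
$$

The bounds on $S$ and $\bar t$ follow from (A.2), since $\varepsilon$ is arbitrary. Substitute the last display and (A.1) into the definition of $Z_*$. The result is
$$\log Z_*=F^\circ+\tfrac12T_0(\lambda_1-\lambda_+)+O(N^{C\varepsilon}).$$
Since $T_0\eta=M^{1/3}/(1+a)$, this proves (2.2). ∎

### A.2 Proof of Lemma 2.1(b)

We remove the factors $N^{C\varepsilon}$ by a loop equation, in the manner of Bourgade, Mody and Pain (2022). The eigenvalue density is

$$
\mathsf p(\Lambda)\propto\prod_{j<k}|\lambda_j-\lambda_k|\prod_j\lambda_j^{(N-M-1)/2}e^{-N\lambda_j/2}.
$$

Let $z=\lambda_++\mathrm it\eta$ with $1\le t\le\sqrt M$. Put $T=\sum_j(z-\lambda_j)^{-1}$ and $P=P_z(T)$. Integration by parts with the vector field $\sum_j\lambda_j(z-\lambda_j)^{-1}\partial_j$ gives

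$$
\mathbb E\Big[\Big(P+z\sum_j\frac1{(z-\lambda_j)^2}-T\Big)\overline P+2\,\overline{P_z'(T)}\sum_j\frac{\lambda_j}{(z-\lambda_j)(\bar z-\lambda_j)^2}\Big]=0. \tag{A.4}
$$

Uniformly in $t$, we have $\eta(T_\pm-T_0)=\pm\sqrt{\mathrm it}\,(1+o(1))$. Set $p(t)=\eta^2|P|$ and $D=\eta|T-T_0|+\sqrt t$. Then

$$
\eta\min_\pm|T-T_\pm|\le\sqrt p,\qquad D^2\le C(p+t),
$$

$$
\sum_j\frac1{|z-\lambda_j|^2}=\frac{|\operatorname{Im}T|}{t\eta}\le\frac D{t\eta^2},\qquad |P_z'(T)|\le\frac{CD}\eta,\qquad |T|\le\frac{CD}{t\eta^2},\qquad \Big|\frac{\lambda_j}{z-\lambda_j}\Big|\le\frac C{t\eta}.
$$

Thus (A.4) yields $\mathbb Ep^2\le C\,\mathbb E(pD/t+D^2/t^2)$. It follows that $\mathbb Ep^2\le C(\mathbb Ep+t)/t^2$, and hence $\mathbb Ep^2\le C/t$. The variable
$$Y_0=1+\max\{p(t):t=2^k,\ 1\le t\le\sqrt M\}$$
is therefore tight.

Taking $t=1$ shows that $\eta|T-T_0|$ and $\sum_j(1+\chi_j^2)^{-1}$ are tight. By part (a), so is $\max_{j\ge2}(1+|\chi_j|)/(\chi_1-\chi_j)$. Comparing $(\chi_1-\chi_j)^{-1}$ with $(\mathrm i-\chi_j)^{-1}$ gives (A.3) with $O_P(1)$ in place of $N^{C\varepsilon}$. By (A.2), this proves the claims about $S$ and $\bar t$.

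For dyadic $t\in[CY_0,\sqrt M]$, the imaginary part of $T$ gives

$$
0.6\,t^{-1/2}\le\sum_j\frac1{t^2+\chi_j^2}\le0.8\,t^{-1/2}.
$$

If also $16t\le\sqrt M$, the upper bound at $16t$ shows that the terms with $|\chi_j|>16t$ contribute at most $0.4\,t^{-1/2}$. Hence at least $0.2\,t^{3/2}$ of the $\chi_j$ lie in $[-16t,16t]$. Therefore, w.h.p., $\chi_l\ge-C(Y_0+l)$ for all $l\le M^{1/3}$. Since $\tau_l^{-1}\le C\eta(\chi_1-\chi_l)$, the claim about $\tau_l$ follows.

Finally, $(N-M)/(2\lambda_+)-N/2=-T_0$. The sharpened form of (A.3) therefore shows that $\partial_1\log\mathsf p=O_P(1/\eta)$ uniformly on the segment from $\Lambda$ to $\Lambda^+$. So $\mathsf p(\Lambda)/\mathsf p(\Lambda^+)$ is tight. For any measurable set $\mathcal N$ and any $u>0$,

$$
\mathbb P\big((\Lambda^+,U)\in\mathcal N\big)\le\mathbb P\big(\mathsf p(\Lambda)>u\,\mathsf p(\Lambda^+)\big)+u\,\mathbb P\big((\Lambda,U)\in\mathcal N\big),
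$$

which proves the last assertion. ∎
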